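\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\vc}{\operatorname{vc}}

\begin{document}
\title{String Attractors: Hardness with Two Symbols\\ and an $O(\log\log n)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string attractor is a set of positions in a text such that every substring has an occurrence containing one of them. The size of a smallest attractor is a basic measure of repetitiveness. Kempa and Prezza (STOC 2018) proved that it is NP-hard to compute, by a reduction whose alphabet grows with the input. We show that two symbols suffice: on binary strings, the problem is NP-hard to approximate within any constant smaller than $892/891$. The same construction gives the same bound for the smallest bidirectional macro scheme.

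Kempa and Prezza also gave an $O(\log n)$-approximation and asked whether a ratio of $o(\log n)$ is possible. We answer this question with a deterministic polynomial-time $O(\log\log n)$-approximation, which works over any alphabet.
\end{abstract}

\section{Introduction}

An \emph{attractor} of a string $T$ of length $n$ is a set $\Gamma$ of positions such that every non-empty substring of $T$ has an occurrence containing a position of $\Gamma$. The \emph{smallest attractor problem} asks for an attractor of minimum size $\gamma(T)$. The notion is due to Kempa and Prezza~\cite{KP18}. Up to a constant factor, $\gamma(T)$ is a lower bound on the size of the Lempel--Ziv parse, the run-length Burrows--Wheeler transform, every grammar, and every macro scheme of $T$. It has therefore become a standard yardstick for compressed data structures; see the survey~\cite{N21}.

The problem is an instance of hitting set with $O(n^2)$ sets, so the greedy algorithm has ratio $O(\log n)$~\cite{KP18}. The Lempel--Ziv parse has $O(\gamma\log(n/\gamma))$ phrases and gives a similar guarantee, but it is a logarithmic factor too large on Fibonacci words. The substring complexity $\delta$ is an easily computed lower bound on $\gamma$, but it can be a logarithmic factor too small~\cite{KNP23}. Kempa and Prezza asked whether a polynomial-time $o(\log n)$-approximation exists. To our knowledge, this question has remained open.

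\subsection{Known Lower Bounds}

The basic hardness result is the following.

\begin{theorem}[\cite{KP18}]\label{thm-old}
The smallest attractor problem is NP-hard when the alphabet is part of the input.
\end{theorem}

Kempa and Prezza also studied $k$-attractors, which need to handle only substrings of length at most $k$, and proved APX-hardness for constant $k\ge3$. Fuchs and Whittington~\cite{FW24} proved hardness for $k=2$. These results depend on an unbounded alphabet. Indeed, if both $k$ and the alphabet size are constant, a smallest $k$-attractor can be found in polynomial time~\cite{KPPR18}. We know of no hardness result for $\gamma$ over any fixed alphabet.

A closely related measure is the size $b(T)$ of a smallest \emph{bidirectional macro scheme}~\cite{SS82}, in which phrases may be copied from either direction. Computing $b$ is NP-hard~\cite{G82,SS82}. The recent account of Shibata and Bannai~\cite{SB26} lists hardness of approximation for grammars and for substring equation systems, but only NP-hardness for macro schemes.

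For the smallest grammar, the binary case was a long-standing question~\cite{BHH21}. It was settled recently by Chen~\cite{Chen26}. Baliga, Xie, and Byju~\cite{BXB26} proved APX-hardness for binary strings when size is counted in binary rules. As in our proof, the optimum of their binary instance exceeds that of a large-alphabet instance by a controlled additive term. These results do not carry over to $\gamma$ or $b$, which can be smaller than the grammar size by a logarithmic factor.

\subsection{Our Contribution}

Our first result removes the alphabet requirement from Theorem~\ref{thm-old}. Two symbols are the best possible, since a non-empty unary string has $\gamma=1$.

\begin{theorem}\label{thm-hard}
For binary strings $T$, computing $\gamma(T)$ and computing $b(T)$ are both NP-hard. Moreover, for every constant $\alpha<892/891$, it is NP-hard to find an attractor of size at most $\alpha\gamma(T)$, and it is NP-hard to find a macro scheme of size at most $\alpha b(T)$.
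\end{theorem}

The binary encoding uses two devices with which Chang~\cite{Chang19} reduced the alphabet in the lower bound for RNA folding to four symbols. Special separator symbols are replaced by \emph{walls}, which are runs of an ordinary symbol. Identifiers are written with the code $0\mapsto01$, $1\mapsto10$. In both proofs, unintended interactions contribute only a lower-order term.

In RNA folding, a gadget is given more weight by making a run longer. This does not work for attractors, since one position takes care of a run of any length. We obtain the weight from $q^2$ copies of the instance that share an alphabet of size proportional to $q$. The copies have to be paid for one by one, while the binary encoding of the alphabet is paid for only once.

\paragraph{Approximation.}
Our second result answers the question of Kempa and Prezza. Its proof is independent of the first.

\begin{theorem}\label{thm-alg}
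There is a deterministic polynomial-time algorithm that, given a string $T$ of length $n$ over any alphabet, finds an attractor of size
$O\big(\gamma\log(2+\log(n/\gamma))\big)$, where $\gamma=\gamma(T)$. In particular, its approximation ratio is $O(\log\log n)$.
\end{theorem}

The algorithm rounds the natural linear program. Let $\lambda\le\gamma$ be its optimum. We show that the constraints for all substrings of length between $\ell$ and $2\ell$ are implied by only $O(\lambda)$ constraints, each of which has constant fractional weight. The reason is that two overlapping substrings span a longer substring, which has a constraint of its own. Over all lengths we are left with $O(\lambda\log n)$ constraints, and greedy rounding loses only a factor $O(\log\log n)$.

Rounding through a small family of heavy sets is an idea from geometric hitting set problems~\cite{ERS05,MR17}. To align overlapping substrings we use a variant of the string synchronizing sets of Kempa and Kociumaka~\cite{KK19}. The new ingredient is Lemma~\ref{lem-core}. The proof also bounds the integrality gap.

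\begin{corollary}\label{cor-gap}
The linear programming relaxation of the smallest attractor problem has integrality gap $O(\log\log n)$.
\end{corollary}

\section{Preliminaries}

We write $T[i..j]$ for the substring from position $i$ to position $j$. Substrings are contiguous and, unless stated otherwise, non-empty. Logarithms are in base 2.

\paragraph{String Attractors.}
For a substring $u$ of $T$, let $\cov(u)$ be the set of positions that lie in at least one occurrence of $u$. A set of positions \emph{hits} $u$ if it intersects $\cov(u)$. An attractor is a set that hits every substring.

\paragraph{Macro Schemes.}
A \emph{macro scheme} is a partition of $T$ into phrases. Each phrase is either a single \emph{explicit} symbol or has a pointer to another occurrence of the same string. In the second case, each position of the phrase points to the corresponding position of that occurrence. Following pointers from any position must lead to an explicit symbol. The size of the scheme is its number of phrases, and $b(T)$ is the minimum size. We will use the following standard fact.

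\begin{lemma}\label{lem-macro}
The last positions of the phrases of a macro scheme hit every substring of length at least 2.
\end{lemma}
\begin{proof}
Take an occurrence of the substring. If it lies inside one phrase, this phrase is not explicit, and its pointer gives another occurrence. The process stops, because the first position of the occurrence follows a chain of pointers. The final occurrence meets two phrases, so it contains the last position of one of them.
\end{proof}

\paragraph{Vertex Cover.}
Let $\vc(G)$ be the size of a minimum vertex cover of $G$. A cubic graph is a simple 3-regular graph. If it has $N$ vertices, then $\vc(G)\ge N/2$.

\begin{lemma}[\cite{CC06}]\label{lem-vc}
Minimum vertex cover on cubic graphs is NP-hard to approximate within any constant smaller than $100/99$.
\end{lemma}

\paragraph{Periods.}
A string $u$ has \emph{period} $\rho$ if $u[i]=u[i+\rho]$ whenever both sides are defined. The theorem of Fine and Wilf~\cite{FW65} states that a string of length at least $\rho+\rho'$ with periods $\rho$ and $\rho'$ has period $\gcd(\rho,\rho')$. A string is \emph{primitive} if it is not a power of a shorter string. The rotations of a primitive string are pairwise distinct.

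Let $\tau$ be a multiple of 3. A \emph{$\tau$-gram} is a substring of length $\tau$. It is \emph{periodic} if its smallest period is at most $\tau/3$.

\begin{lemma}\label{lem-per}
Suppose that the $\tau$-grams starting at $i$ and $j$ are periodic, where $i\le j\le i+\tau/3$. Then they have the same smallest period $\rho$, and $T[i..j+\tau-1]$ has period $\rho$.
\end{lemma}
\begin{proof}
Let $\rho$ and $\rho'$ be the two smallest periods. The overlap has length at least $2\tau/3\ge\rho+\rho'$, so it has period $d=\gcd(\rho,\rho')$. The first $\tau$-gram has period $\rho$ and contains a substring of length $\rho$ with period $d$, where $d$ divides $\rho$. Hence it has period $d$, and $\rho=d$. In the same way $\rho'=d$. As the overlap has length at least $d$, the union also has period $d$.
\end{proof}

\section{From Vertex Covers to Binary Strings}\label{sec-hard}

This section proves Theorem~\ref{thm-hard}. Let $G$ be a cubic graph on the vertices $1,\dots,N$, and let $q=N^2$. We may assume that $N$ is larger than any fixed constant.

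In Section~\ref{ss-W} we encode $q^2$ copies of $G$ in a string $W$ over an alphabet of size $O(Nq)$. In Section~\ref{ss-cuts} we relate the vertex covers of $G$ to ways of cutting $W$. Section~\ref{ss-S} defines the binary string $S_G$, and Section~\ref{ss-calc} determines $\gamma(S_G)$ and $b(S_G)$ up to an error smaller than $q^2$.

\subsection{The String $W$}\label{ss-W}

\begin{lemma}\label{lem-euler}
In polynomial time, the edges of $G$ can be labeled \emph{up} and \emph{down} so that every vertex is incident to both labels.
\end{lemma}
\begin{proof}
Add a new vertex adjacent to all vertices of $G$. Since $N$ is even, the resulting graph is connected and all its degrees are even. Label the edges alternately along an Euler tour that starts at the new vertex. Each vertex of $G$ gets two edges of each label, and only one of these four edges is new.
\end{proof}

We introduce the \emph{names} $\$_0,\dots,\$_N$, called separators, and two names $e^-,e^+$ for each edge $e$. There are $4N+1$ names. Each name has a \emph{color}:
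\begin{itemize}
\item separators have color 0;
\item if $e$ is an up edge, then $e^-$ has color 1 and $e^+$ has color 2;
\item if $e$ is a down edge, then $e^-$ has color 2 and $e^+$ has color 1.
\end{itemize}
For a vertex $v$, list its edges as $e,f,g$ so that $e$ and $g$ have the same label and $f$ has the other one. The \emph{vertex gadget} $Z_v$ and the template $Z$ are
\[
Z_v=e^-e^+f^-f^+g^-g^+,\qquad Z=\$_0\,Z_1\,\$_1\,Z_2\,\$_2\cdots Z_N\,\$_N .
\]
Note that $e^+$ and $f^-$ have the same color, and so do $f^+$ and $g^-$.

A \emph{letter} is a pair consisting of a name and an index in $\{0,\dots,q-1\}$. There are $\sigma=(4N+1)q$ letters. For $s,t\in\{0,\dots,q-1\}$, the \emph{copy} $Z^{s,t}$ is obtained from $Z$ by giving index $s$ to the names of color 0, index $t$ to the names of color 1, and index $(s+t)\bmod q$ to the names of color 2. The string $W$ is the concatenation of all $q^2$ copies, in lexicographic order of $(s,t)$. We will use the following observation repeatedly.
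\begin{description}
\item[(O)] Two letters of different colors from the same copy determine that copy.
\end{description}

A substring of $W$ of length 2 is a \emph{light pair} if its two letters have the same color. A light pair has one of the forms $e^+f^-$ and $f^+g^-$ with equal indices, or the form $(\$_N,s)(\$_0,s')$ with $s'\in\{s,s+1\}$. So there are at most $(2N+2)q$ distinct light pairs. A substring of the form $e^-e^+$, for any edge $e$, is an \emph{edge pair}.

\subsection{Cutting $W$}\label{ss-cuts}

A \emph{cut} is a gap between two consecutive letters of $W$. An occurrence of a substring \emph{crosses} the cuts in its interior. A set $D$ of cuts is \emph{valid} if every substring of length at least 2 has an occurrence that crosses a cut of $D$.

Each copy has $2N$ cuts between a separator and a vertex gadget, which we call \emph{border cuts}. Each vertex gadget has five inner cuts, numbered $1,\dots,5$ from left to right. Cuts $1,3,5$ lie in edge pairs, and cuts $2,4$ lie in light pairs.

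\begin{lemma}\label{lem-lower}
Given a valid set $D$, we can find in polynomial time a vertex cover of $G$ of size at most $|D|/q^2-4N$.
\end{lemma}
\begin{proof}
Fix a copy. The two letters around a border cut have different colors, and each separator name appears once in $Z$. By (O), this pair of letters occurs only once in $W$. Hence $D$ contains all $2N$ border cuts of the copy.

Consider three consecutive letters in the gadget of a vertex $v$. Their names involve two different edges, which determine $v$. Their colors include both 1 and 2, which determine the copy. So this substring occurs only once, and $D$ contains one of any two consecutive inner cuts of the gadget. It follows that $D$ has at least two inner cuts in the gadget, and if it has exactly two, they are cuts 2 and 4.

Let $U$ be the set of vertices whose gadget in this copy contains at least three cuts of $D$. By (O), an edge pair of this copy occurs only in the gadgets of the two endpoints of the edge, within this copy. One of these gadgets has a cut of $D$ with an odd number, so its vertex is in $U$. Thus $U$ is a vertex cover, and the copy contains at least $4N+|U|$ cuts of $D$. It remains to choose the copy with the fewest cuts.
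\end{proof}

For the converse, fix a minimum vertex cover $U^\ast$. Let $D_0$ contain, in every copy, all border cuts, the cuts $1,3,5$ in the gadgets of vertices in $U^\ast$, and the cuts $2,4$ in the other gadgets. Then
\[
|D_0|=q^2\big(4N+\vc(G)\big).
\]
The cuts of $D_0$ divide $W$ into \emph{pieces}. We call a piece \emph{small} if it is a single letter or a light pair.

\begin{lemma}\label{lem-D0}
The set $D_0$ has the following properties.
\begin{enumerate}
\item Every substring of $W$ of length at least 2, other than a light pair, has an occurrence that crosses a cut of $D_0$.
\item Every piece that is not small is an edge pair, and this edge pair has another occurrence whose two letters lie in small pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
A substring that contains both a separator and a non-separator crosses a border cut. A substring of length at least 2 that contains only separators is a light pair. Every other substring lies inside a gadget. If its length is at least 3, it crosses two consecutive inner cuts, one of which is in $D_0$. If it is an edge pair, it is cut in the gadget of an endpoint in $U^\ast$. This proves (1).

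The separators form small pieces. The gadget of a vertex in $U^\ast$ is divided as $e^-\mid e^+f^-\mid f^+g^-\mid g^+$, and these pieces are small. Any other gadget is divided into three edge pairs. For each of them, the other endpoint of the edge is in $U^\ast$, and its gadget in the same copy provides the occurrence required in (2).
\end{proof}

\subsection{The Binary String $S_G$}\label{ss-S}

Let $h=\lceil\log\sigma\rceil$, and give the letters distinct $h$-bit identifiers. Let $\bar a$ be the identifier of $a$ after the substitution $0\mapsto01$, $1\mapsto10$. The \emph{block} of $a$ is
\[
c(a)=10\,\bar a\,\bar a\,011,
\]
which has length $4h+5$. The string $S_G$ is obtained from $W$ by replacing every letter by its block.

The string $\bar a\bar a$ does not contain $111$. Therefore $111$ occurs in $S_G$ exactly at the places where two blocks meet. These occurrences are the \emph{walls}, and they correspond one-to-one to the cuts of $W$. The \emph{mark} of a cut is the middle position of its wall, which is the last position of the block on its left. The \emph{zone} of a cut between the letters $a$ and $a'$ is the occurrence of $\bar a\,01110\,\bar a'$ centered at its mark. The zones of consecutive cuts are adjacent and disjoint.

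\begin{lemma}\label{lem-decode}
Suppose that $\Gamma$ hits all substrings of $S_G$ of length at least 2. Then the set $D$ of cuts whose zone intersects $\Gamma$ is valid, and $|D|\le|\Gamma|$.
\end{lemma}
\begin{proof}
The size bound holds because zones are disjoint. Let $u=a_1\cdots a_k$ be a substring of $W$ with $k\ge2$. The zones of the cuts crossed by an occurrence of $u$ spell the string
\[
\bar a_1\,01110\,\bar a_2\,\bar a_2\,01110\cdots\bar a_{k-1}\,\bar a_{k-1}\,01110\,\bar a_k .
\]
Some occurrence of this string contains a position of $\Gamma$. In that occurrence, the $k-1$ runs $111$ are consecutive walls of $S_G$. So it is the union of the zones of $k-1$ consecutive cuts, and the identifiers show that the letters around these cuts spell $u$. One of these cuts is in $D$.
\end{proof}

\subsection{Calculating $\gamma(S_G)$ and $b(S_G)$}\label{ss-calc}

\begin{lemma}\label{lem-value}
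Both $\gamma(S_G)$ and $b(S_G)$ are at least $q^2(4N+\vc(G))$ and smaller than $q^2(4N+\vc(G)+1)$.
\end{lemma}
\begin{proof}
The lower bound for $\gamma$ follows from Lemmas~\ref{lem-decode} and~\ref{lem-lower}. For $b$ we first apply Lemma~\ref{lem-macro}. For the upper bounds it suffices to construct an attractor and a macro scheme of size $|D_0|+O(Nqh)$, because $Nqh=O(N^3\log N)$ while $q^2=N^4$.

\paragraph{An Attractor.}
Let $D$ consist of $D_0$ and, for every distinct light pair, the cut inside one of its occurrences. By Lemma~\ref{lem-D0}(1), $D$ is valid. Let $\Gamma$ consist of the marks of the cuts in $D$, the last position of $S_G$, and all positions of one block $c(a)$ for every letter $a$ of $W$. Then $|\Gamma|\le|D_0|+O(Nqh)$.

Consider an occurrence of a substring $w$ of $S_G$ that does not contain the last position.
\begin{description}
\item[Case 1:] The occurrence contains no mark. Then it lies inside one block, so $w$ also occurs in a block all of whose positions are in $\Gamma$.
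\item[Case 2:] The occurrence contains a mark. Let the marks it contains be those of the cuts crossed by $W[i..j]$. Then it lies inside the blocks of $W[i..j]$. Take an occurrence of $W[i..j]$ that crosses a cut of $D$. Its blocks contain $w$ at the same offset, and this occurrence of $w$ contains the marks of all the crossed cuts. One of these marks is in $\Gamma$.
\end{description}

\paragraph{A Macro Scheme.}
Start with one phrase for each of the $|D_0|+1$ pieces of $W$, consisting of the blocks of that piece. For every distinct string that appears as a small piece, select one such piece and replace its phrase by explicit symbols. There are $O(Nq)$ selected pieces, so this adds $O(Nqh)$ phrases. Every other small piece points to the selected piece equal to it. Every piece that is not small points to the occurrence given by Lemma~\ref{lem-D0}(2). From any position, at most two pointers lead to an explicit symbol.
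\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
The string $S_G$ can be constructed in polynomial time. By Lemma~\ref{lem-value},
\[
\vc(G)=\lfloor\gamma(S_G)/q^2\rfloor-4N=\lfloor b(S_G)/q^2\rfloor-4N,
\]
so both measures are NP-hard to compute.

Now suppose that we are given an attractor or a macro scheme of $S_G$ whose size is within a factor $\alpha\ge1$ of the optimum. Lemmas~\ref{lem-macro}, \ref{lem-decode}, and~\ref{lem-lower} turn it into a vertex cover of size at most
\[
\alpha\big(4N+\vc(G)+1\big)-4N\le\big(1+9(\alpha-1)\big)\vc(G)+\alpha,
\]
where we used $4N\le8\vc(G)$. If $\alpha<892/891$, then $1+9(\alpha-1)<100/99$. The additive term $\alpha$ is negligible for large $N$, so the theorem follows from Lemma~\ref{lem-vc}.
\end{proof}

\section{Approximating the Smallest Attractor}\label{sec-alg}

This section proves Theorem~\ref{thm-alg}. Fix a string $T$ of length $n$ over an arbitrary alphabet. For a vector $x\in\mathbb R^n$ and a set $H$ of integers, let $x(H)$ be the sum of $x_i$ over $i\in H\cap[1,n]$. We solve the linear program
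\[
\text{minimize }\sum_{i=1}^n x_i\quad\text{subject to } x\ge0\text{ and } x(\cov(u))\ge1\text{ for every substring } u .
\]
It has $O(n^2)$ constraints. Let $x$ be an optimal solution and let $\lambda$ be its value. Then $1\le\lambda\le\gamma(T)\le n$.

A set $H$ of positions is \emph{heavy} if $x(H)\ge1/4$. A \emph{witness family} for a set $\mathcal U$ of substrings is a family $\mathcal H$ of heavy sets such that, for every $u\in\mathcal U$, some $H\in\mathcal H$ satisfies $H\subseteq\cov(u)$. A set of positions that intersects all members of $\mathcal H$ then hits all of $\mathcal U$.

In Section~\ref{ss-core} we construct a witness family for the substrings that contain a given string, called their core. In Section~\ref{ss-choose} we choose the cores, and in Section~\ref{ss-round} we carry out the rounding.

\subsection{Substrings with a Common Core}\label{ss-core}

For a substring $Y$ and a positive integer $R$, define
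\[
\omega_R(Y)=\sum_{y}x\big([y-R,\,y+R-1]\big),
\]
where $y$ ranges over the starting positions of the occurrences of $Y$.

\begin{lemma}\label{lem-core}
The substrings of length at most $R$ that contain $Y$ have a witness family of size at most $4\omega_R(Y)$. It can be computed in polynomial time.
\end{lemma}
\begin{proof}
A \emph{window} is a pair $C=(A_C,B_C)$ of strings of length at most $R$ such that $Y$ is a prefix of $B_C$ and $A_CB_C$ is a substring of $T$. The string $A_C$ may be empty. The length of the window is $|A_CB_C|$. The window \emph{occurs at} $y$ if $A_CB_C$ has an occurrence in which $B_C$ starts at $y$. In that case $Y$ also starts at $y$. We write $D\preceq C$ if $A_D$ is a suffix of $A_C$ and $B_D$ is a prefix of $B_C$. Every substring in the statement equals $A_DB_D$ for some window $D$.

The \emph{offsets} of $C$ are the integers in $[-|A_C|,|B_C|-1]$. For a set $I$ of offsets, let
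\[
H(C,I)=\{y+d: C\text{ occurs at } y,\ d\in I\}.
\]
If $I$ is the set of all offsets of $C$, then $H(C,I)=\cov(A_CB_C)$, which has weight at least 1. Define
\begin{align*}
\ell(C)&=\max\{k\in[0,|A_C|]: H(C,[-k,-1])\text{ is not heavy}\},\\
r(C)&=\max\{k\in[0,|B_C|]: H(C,[0,k-1])\text{ is not heavy}\}.
\end{align*}
Both are well defined, as $k=0$ gives the empty set. The offsets in $[-\ell(C),r(C)-1]$ are \emph{inner}. Let $O(C)$ be the set of the remaining offsets of $C$. The inner offsets account for a weight of less than $1/2$, so
\begin{equation}\label{eq-outer}
x\big(H(C,O(C))\big)>1/2 .
\end{equation}

We say that $C$ \emph{serves} $D$ if $D\preceq C$ and at least one of the inequalities $|A_D|>\ell(C)$ and $|B_D|>r(C)$ holds. By~\eqref{eq-outer}, every window serves itself. We process the windows in order of non-increasing length, and \emph{select} a window if it is not served by a previously selected one. At the end, every window is served by a selected window.

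\paragraph{The Family.}
For each selected $C$, put into $\mathcal H$ the set $H(C,[-\ell(C)-1,-1])$ if $\ell(C)<|A_C|$, and the set $H(C,[0,r(C)])$ if $r(C)<|B_C|$. These sets are heavy by the definition of $\ell(C)$ and $r(C)$.

Suppose that a selected window $C$ serves $D$. Then $D$ occurs wherever $C$ does. If $|A_D|>\ell(C)$, the first of the two sets is in $\mathcal H$ and is contained in $\cov(A_DB_D)$. If $|B_D|>r(C)$, the same holds for the second set. Hence $\mathcal H$ is a witness family.

\paragraph{Selected Windows Do Not Cross.}
We claim that two selected windows $C$ and $D$ that occur at the same position are comparable under $\preceq$. Otherwise, after possibly exchanging them, we have $|A_C|>|A_D|$ and $|B_C|<|B_D|$. The pair $E=(A_C,B_D)$ occurs at the same position, so it is a window. It satisfies $C\preceq E$ and $D\preceq E$, and it is strictly longer than both.

Let $F$ be a selected window that serves $E$. It is at least as long as $E$, so it was selected before $C$ and $D$ were processed. If $|A_C|>\ell(F)$, then $F$ serves $C$. If $|B_D|>r(F)$, then $F$ serves $D$. One of these inequalities holds because $F$ serves $E$. This contradicts the selection of both $C$ and $D$.

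\paragraph{Counting.}
Consider the pairs $(y,d)$ such that $Y$ starts at $y$ and $-R\le d<R$. Give such a pair the weight $x(\{y+d\})$. The total weight is $\omega_R(Y)$. Let a selected window $C$ \emph{own} the pairs $(y,d)$ such that $C$ occurs at $y$ and $d\in O(C)$. By~\eqref{eq-outer}, it owns a weight of more than $1/2$.

No pair has two owners. Indeed, two distinct owners of $(y,d)$ both occur at $y$, so by the claim we may call them $C$ and $D$ with $D\preceq C$. Then $C$ was selected first and does not serve $D$. So every offset of $D$, including $d$, is an inner offset of $C$, a contradiction. It follows that at most $2\omega_R(Y)$ windows are selected, and $|\mathcal H|\le4\omega_R(Y)$.

There are $O(n^3)$ windows, so the construction takes polynomial time.
\end{proof}

\subsection{Choosing the Cores}\label{ss-choose}

Highly periodic substrings need some care, since their occurrences can be very dense. We call a substring \emph{essential} if no two of its occurrences overlap.

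\begin{lemma}\label{lem-essential}
A set of positions that hits all essential substrings is an attractor.
\end{lemma}
\begin{proof}
If two distinct occurrences of $u$ overlap, they span a longer substring $v$. Every occurrence of $v$ is the union of two occurrences of $u$, so $\cov(v)\subseteq\cov(u)$. The lemma follows by downward induction on the length.
\end{proof}

\begin{lemma}\label{lem-choose}
Let $\tau$ be a positive multiple of 3 with $3\tau\le n$, and let $R=6\tau$. In polynomial time we can find a set $\mathcal Y$ of substrings such that $\sum_{Y\in\mathcal Y}\omega_R(Y)=O(\lambda)$ and every essential substring $u$ with $3\tau\le|u|<6\tau$ contains a member of $\mathcal Y$.
\end{lemma}
\begin{proof}
Write $f(y)=x([y-R,y+R-1])$. Each $x_i$ contributes to $f(y)$ for $12\tau$ consecutive values of $y$. This has two consequences. First, $\sum_y f(y)\le12\tau\lambda$. Second, if the members of a set $\mathcal Y'$ have in total at most $K$ occurrences starting in any $12\tau$ consecutive positions, then $\sum_{Y\in\mathcal Y'}\omega_R(Y)\le K\lambda$.

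We let $\mathcal Y=\mathcal Y_1\cup\mathcal Y_2\cup\mathcal Y_3$, with one set for each of the following cases.

\paragraph{Case 1: No $\tau$-gram of $u$ is periodic.}
A \emph{candidate} is a substring of length $2\tau$ with no periodic $\tau$-gram. Given a linear order on the distinct $\tau$-grams of $T$, let $\mathcal Y_1$ be the set of candidates whose smallest $\tau$-gram equals their first or their last $\tau$-gram. The string $u$ has at least $2\tau+1$ positions at which a $\tau$-gram starts. So an occurrence of its smallest $\tau$-gram is followed or preceded by $\tau$ further $\tau$-grams inside $u$. Hence $u$ contains a member of $\mathcal Y_1$.

Two equal $\tau$-grams at distance at most $\tau/3$ are periodic, so a candidate has more than $\tau/3$ distinct $\tau$-grams. Under a uniformly random order, it belongs to $\mathcal Y_1$ with probability at most $6/\tau$. At most one candidate starts at each position. Therefore
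\[
\mathbb E\Big[\sum_{Y\in\mathcal Y_1}\omega_R(Y)\Big]\le\frac6\tau\sum_y f(y)\le72\lambda .
\]
We find an order achieving this bound by the method of conditional expectations, fixing the order from the smallest $\tau$-gram upwards. The conditional probabilities are easy to compute. If a candidate contains a $\tau$-gram that is already ranked, its membership is determined. Otherwise, the probability is the fraction of its distinct $\tau$-grams that equal its first or its last one.

\paragraph{Case 2: Some but not all $\tau$-grams of $u$ are periodic.}
Let $\mathcal Y_2$ be the set of substrings of length $\tau+1$ in which exactly one of the two $\tau$-grams is periodic. Clearly $u$ contains one of them.

Let $P$ be the set of starting positions of periodic $\tau$-grams. By Lemma~\ref{lem-per}, if two elements of $P$ are at distance at most $\tau/3$, all positions between them are in $P$. So the positions $y$ with $y\in P$ and $y+1\notin P$ are more than $\tau/3$ apart. The same is true of the positions with $y\notin P$ and $y+1\in P$. Thus we can take $K=72$ for $\mathcal Y_2$.

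\paragraph{Case 3: All $\tau$-grams of $u$ are periodic.}
By Lemma~\ref{lem-per}, they have a common smallest period $\rho\le\tau/3$, and $u$ has period $\rho$. Let $z$ be the lexicographically least rotation of $u[1..\rho]$. It is primitive, and $u$ is a substring of $zzz\cdots$. Let $k$ be the largest integer such that $z^k$ occurs in $T$. We put $Y=z^{k-3}$ into $\mathcal Y_3$, and we do this for every $u$ that falls into this case. Note that $Y$ depends only on $z$.

The string $u$ contains a power of $z$ of length at least $|u|-2\rho$. Hence $k\rho\ge|u|-2\rho$ and $|Y|\ge|u|-5\rho>\tau$. If $|u|\le(k-2)\rho$, then $z^k$ contains two occurrences of $u$ at distance $\rho$, and $u$ is not essential. So $|u|>(k-2)\rho$. Since an occurrence of $z$ starts within the first $\rho$ positions of $u$, it follows that $u$ contains $Y$. The first $\tau$-gram of $Y$ is then a $\tau$-gram of $u$, and its smallest period is $|z|$.

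Suppose that members of $\mathcal Y_3$, obtained from $z$ and $z'$, start at positions $y$ and $y'$ with $y\le y'\le y+\tau/3$. By Lemma~\ref{lem-per}, $|z|=|z'|=\rho$ and $T[y..y'+\tau-1]$ has period $\rho$. So $z'$ is a rotation of $z$, and hence $z'=z$. As $z$ is primitive, $y'-y=j\rho$ for an integer $j$. The two occurrences overlap and span $z^{k-3+j}$, so $j\le3$. Thus at most four occurrences start in any $\tau/3$ consecutive positions, and we can take $K=144$ for $\mathcal Y_3$.

\medskip
In total, $\sum_{Y\in\mathcal Y}\omega_R(Y)\le288\lambda$.
\end{proof}

\subsection{Rounding}\label{ss-round}

Let $L=\log(n/\lambda)$ and $m=\lceil n/\lambda\rceil$.

\begin{lemma}\label{lem-family}
The essential substrings of length less than $m$ have a witness family of size $O(\lambda(2+L))$. It can be computed in polynomial time.
\end{lemma}
\begin{proof}
For each substring $u$ of length at most 8, we take $\cov(u)$ itself. A position belongs to $\cov(u)$ for at most $k$ distinct substrings $u$ of length $k$. Summing the constraints of the linear program shows that there are at most $k\lambda$ such substrings. So this step gives $O(\lambda)$ sets.

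For each $\tau=3\cdot2^j$ with $j\ge0$ and $3\tau<m$, apply Lemma~\ref{lem-choose}. Then apply Lemma~\ref{lem-core} with $R=6\tau$ to every $Y\in\mathcal Y$. This gives a witness family of size $O(\lambda)$ for the essential substrings with length in $[3\tau,6\tau)$. These ranges cover all lengths from 9 to $m-1$, and there are at most $1+L$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg} and Corollary~\ref{cor-gap}]
First take all positions that are multiples of $m$. There are at most $\lambda$ of them, and they hit every substring of length at least $m$.

Let $\mathcal H$ be the family of Lemma~\ref{lem-family}, and let $c\ge1$ be a constant with $|\mathcal H|\le c\lambda(2+L)$. We repeatedly take a position that lies in the largest number of members of $\mathcal H$ not yet intersected. Suppose that $M$ members remain. Their weights add up to at least $M/4$, and $\sum_i x_i=\lambda$, so some position lies in at least $M/(4\lambda)$ of them. After $\lceil4\lambda\ln(c(2+L))\rceil$ steps, at most $\lambda$ members remain, and each further step removes at least one.

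The chosen positions hit all essential substrings, so they form an attractor by Lemma~\ref{lem-essential}. Its size is $O(\lambda\log(2+L))$. Since $L\le\log n$, this proves Corollary~\ref{cor-gap}.

Finally, let $\kappa=\gamma/\lambda\ge1$ and $L'=\log(n/\gamma)$. Then $2+L=2+L'+\log\kappa\le\kappa(2+L')$, and so
\[
\lambda\log(2+L)\le\lambda(1+\log\kappa)\log(2+L')\le2\gamma\log(2+L').\qedhere
\]
\end{proof}

\section{Conclusion}

We have shown that the smallest attractor and the smallest macro scheme are hard to approximate within some constant factor already on binary strings, and that the smallest attractor can be approximated within $O(\log\log n)$ over any alphabet. The two bounds for attractors do not meet. We do not know whether a constant-factor approximation exists, or whether the integrality gap of the linear program is bounded. For macro schemes, our algorithm does not apply, because a set of phrase boundaries must also support acyclic pointers. It would be interesting to know whether the logarithmic ratio of the Lempel--Ziv parse~\cite{NOP21} can be improved for that problem.

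\end{document}
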